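\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\begin{center}
{\Large\bf The Power of Unitarity in M Theory}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The relation $T_5=T_2^2/2\pi$, first obtained from M/IIB duality, is derived without assuming a string duality or a world-volume theory for the 5-brane. We consider any quantum theory that reduces to 11D supergravity and whose $AdS_7\times S^4$ vacua define unitary conformal field theories. If it contains a supermembrane, its $R^4$ coefficient is at least that of M theory. If the membrane has unit charge, the coefficient and both tensions take their M theory values. Assuming instead that the field theories admit the usual $\Omega$-background, we show, with no assumption about branes, that the $R^4$ coefficient is unique and that $2\pi T_5/T_2^2$ is the cube of an integer.
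\end{abstract}

\section{Introduction}

The brane tensions of M theory are among the few things about it that are known exactly. Schwarz \cite{schwarz} found them by identifying M theory on $T^2$ with type IIB string theory on $S^1$ and matching BPS branes in nine dimensions. His central result is
\begin{equation}
T_5=\frac{1}{2\pi}\,T_2^2 . \label{main}
\end{equation}
The formula refers only to eleven dimensions, but its derivation assumes a string duality. Our purpose is to show that it follows from unitarity in $AdS_7\times S^4$, and that the same requirement fixes the first correction to the supergravity action.

We first recall what supergravity leaves open. Write $2\kappa^2=(2\pi)^8\ell^9$. Let $T_5$ and $T_2$ be the BPS tensions per quantum of magnetic and electric flux, whether or not branes of unit charge exist. The Dirac condition $2\kappa^2T_2T_5=2\pi$ leaves one number $\nu>0$ undetermined:
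\begin{equation}
T_5=\frac{\nu}{(2\pi)^5\ell^6},\qquad
T_2=\frac{1}{\nu\,(2\pi)^2\ell^3},\qquad
\frac{2\pi T_5}{T_2^2}=\nu^3 . \label{nu}
\end{equation}
A second number is the coefficient $\alpha$ of $R^4$ in the four-graviton amplitude. Sethi \cite{sethi} has shown that supersymmetry allows no local correction below eight derivatives, and that $\alpha$ determines the whole eight-derivative action. We set $a=\alpha/\alpha_M$, where $\alpha_M$ is the accepted value ($\pi^2/96$ in the conventions of \cite{gmpv}). Standard M theory has $\nu=a=1$.

Consistency of the Chern--Simons term requires $\nu^3$ to be an integer \cite{dlm,dealwis,witten}. The derivations of $\nu=1$ or $a=1$ known to us all use further microscopic input. This may be a string duality \cite{schwarz,dealwis,ggv}, or a 5-brane of unit charge carrying exactly one tensor multiplet \cite{dlm,fhmm}. It may be the ABJM Lagrangian \cite{cpy}, or the conjecture that the theory of $N$ 5-branes has the chiral algebra $\mathcal W_N$ \cite{cp}. One could also match anomalies to the ADE list of $(2,0)$ theories, whose field-theoretic derivation assumes a tensor branch \cite{cdy}. The S-matrix bootstrap uses no such input. It gives a numerical lower bound on $a$ slightly below 1 \cite{gmpv,agh}, and Ref.~\cite{gmpv} found no sign of an upper bound.

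We use the near-horizon region of the black 5-brane with $Q$ flux quanta. For large $Q$ this is a weakly curved $AdS_7\times S^4$, with sphere radius $(\pi\cN)^{1/3}\ell$, where
\begin{equation}
\cN=\nu Q .
\end{equation}
We assume the usual rules of holography \cite{maldacena}, without specifying the dual theory.
\begin{itemize}
\item[(H1)] For every large integer $Q$, this vacuum defines a unitary 6D $(2,0)$ superconformal theory with discrete spectrum.
\item[(H2)] As $Q\to\infty$, the operators of bounded dimension are those of supergravity. Their correlators have the asymptotic expansion, in powers of $\cN^{-1/3}$ and logarithms, given by the 11D effective action.
\end{itemize}
The derivations below are conditional on these rules. They lead to three results.

First, there is a positive integer $m$ such that
\begin{equation}
m^3+3a\nu\,m^2=4\nu^3 . \label{resA}
\end{equation}
Second, if the theory contains a supermembrane of tension $t/((2\pi)^2\ell^3)$, then
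\begin{equation}
a=\tfrac13\left(2t+t^{-2}\right)\ \ge\ 1 . \label{resB}
\end{equation}
If this membrane has unit charge, then $\nu=t=a=1$, which gives eq.~(\ref{main}). Third, suppose only that the same rules apply in the $\Omega$-background, as stated in (H3) of Section 5. Then at most one value of $a$ is possible. Granting that standard M theory obeys the rules, every theory that does so has
\begin{equation}
a=1,\qquad \nu=m . \label{resC}
\end{equation}

The effective action controls only operators of dimension much less than $Q^{1/3}$. The point of the argument is that two of their operator products determine certain states of dimension of order $Q$, and these states violate unitarity unless the parameters are quantized.

\section{The Chiral Algebra}

We start from the construction of Beem, Rastelli and van Rees \cite{brvr}. Choose a plane in $\mathbb R^6$, with coordinate $z$ and rotation generator $S$. Let $R$ and $r$ generate rotations of the 12 and 45 planes of the R-symmetry group $SO(5)$, and let $E$ be the dimension. Unitarity gives $E\ge |S|+2|R|$. The states with $E=S+2R$ have $r=0$. They represent the cohomology of a supercharge and form a vertex algebra $V$, graded by the weight $(E+S)/2$. Since $S\ge0$ on $V$, each weight space is finite dimensional.

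Let $O_s$ be a half-BPS scalar of dimension $2s$, a real symmetric traceless $SO(5)$ tensor of rank $s$. It gives the chiral field of weight $s$
\begin{equation}
W^{(s)}(z)=\Pi\,O_s\big(z,\bar z;v(\bar z)\big)\,\Pi,\qquad
v(\bar z)=e_++i\sqrt2\,\bar z\,e_3+\bar z^2e_- .
\end{equation}
Here $\Pi$ projects onto $V$, all tensor indices are contracted with $v$, and $e_\pm=(e_1\pm ie_2)/\sqrt2$. A real multiple of $W^{(2)}$ is a Virasoro field $L$. Its central charge $c$ is the 6D stress tensor two-point coefficient, in units of that of a free tensor multiplet.

These fields are Hermitian in the positive inner product that $V$ inherits from six dimensions. Indeed, the $SO(3)$ acting on the directions $3,4,5$ preserves $V$. It acts trivially there, because every state has $r=0$. Let $P$ be its rotation by $\pi$ in the 34 plane. Then $v(\bar z)^*=z^2Pv(1/z)$, and the rule $O_s(x)^\dagger=|x|^{-4s}O_s(x/|x|^2)$ gives
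\begin{equation}
W^{(s)}(z)^\dagger=\bar z^{-2s}\,W^{(s)}(1/\bar z),\qquad\text{or}\qquad
\big(W^{(s)}_n\big)^\dagger=W^{(s)}_{-n}. \label{herm}
\end{equation}
For the same reason, terms with an odd number of $e_3$'s drop out of $W^{(s)}$. So $W^{(s)}$ has parity $(-1)^s$ under $(-1)^R$.

The supergravity spectrum contributes one free generator of each weight $s\ge2$ \cite{brvr}. All these states are bosonic, so none can pair up and leave the cohomology. By (H2), the counting is exact through weight 6 when $Q$ is large. It shows that the even Virasoro primaries below weight 6 are the identity and one field of weight 4. The odd primaries through weight 6 are one field of weight 3 and one of weight 5. Normalizing $W\propto W^{(3)}$ to have norm $c/3$, we conclude that the singular operator products are
\begin{equation}
W\times W=\frac c3\,[1]+[U],\qquad W\times U=\frac{3\gamma}{4}\,[W]+[Y]. \label{ope}
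\end{equation}
Brackets denote Virasoro families. The primaries $U$ and $Y$ have weights 4 and 5, and $\gamma c/4$ is the norm of $U$.

Two-derivative supergravity gives $c\simeq4\cN^3$ and $\gamma\simeq64/5$ \cite{cfm,brvr}. Chester and Perlmutter \cite{cp} showed that the correction to $\gamma$ of relative order $c^{-2/3}$ is proportional to the flat-space coefficient $\alpha$, and they computed the constant of proportionality. They used it to extract $\alpha_M$ from a conjectured $\gamma$. Read in the other direction, their calculation gives
\begin{equation}
c=4\cN^3+o(\cN^3),\qquad \gamma=\frac{64}{5}-\frac{48\,a}{\cN^2}+o(\cN^{-2}). \label{bulk}
\end{equation}

Next we show that \emph{eq.~(\ref{ope}) determines every correlator of $L$ and $W$}. This is the uniqueness of the algebra $\mathcal W_\infty$, found by Gaberdiel and Gopakumar \cite{gg} and proved by Linshaw \cite{linshaw} by induction on the Jacobi identities. It is usually stated for algebras with one generator of each weight. Since we know nothing about the heavy states of $V$, we give a version of the induction that assumes nothing about them.

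Let $X_{(p)}X'$ be the coefficient of the pole of order $p+1$ in an operator product, and write $[X\,{}_x\,X']=\sum_{p\ge0} x^pX_{(p)}X'/p!$. Define
\begin{equation}
w_1=L,\qquad w_2=W,\qquad w_{j+1}=\frac{1}{j+2}\,W_{(1)}w_j\quad(j\ge2). \label{wj}
\end{equation}
Assign degree $j+1$ to $w_j$ and to each of its derivatives. Let $\cK_n$ be the span of normal-ordered products of $w_1,\dots,w_{n-2}$ and their derivatives, of total degree at most $n$, including the identity. We claim that
\begin{equation}
[w_i\,{}_x\,w_j]=\big(i\partial+(i+j)x\big)\,w_{i+j-1}+K_{ij}(x),\qquad K_{ij}\in\cK_{i+j}[x], \label{claim}
\end{equation}
where $K_{ij}$ is given by a universal formula. Its coefficients are polynomial in $\gamma$ and rational in $c$, without poles for $c>1$.

For $i+j\le5$ this follows from eq.~(\ref{ope}) and Virasoro symmetry. In particular, the coefficients of $\partial U$ and $\partial Y$ in the simple poles are $1/2$ and $2/5$, as required. Now take $n\ge6$ and assume the claim for $i+j<n$. For $2\le k\le n-2$ set
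\begin{equation}
\phi_k(x)=[w_k\,{}_x\,w_{n-k}]-(k\partial+nx)\,w_{n-1}\pmod{\cK_n}.
\end{equation}
Skew symmetry of the operator product says that $\phi_k(x)=-\phi_{n-k}(-x-\partial)$.

Consider the Jacobi identity for $w_i,w_j,w_k$, with $i,j,k\ge2$ and $i+j+k=n+1$. Wick's theorem reduces $[w_k\,{}_z\,K_{ij}]$ to brackets that are already known. Each bracket lowers the degree by at least two, so the result is a universal expression in $\cK_n$. What remains of the identity is
\begin{equation}
\det\begin{pmatrix}x&y&z\\ i&j&k\\ \phi_i(x)&\phi_j(y)&\phi_k(z)\end{pmatrix}=0,
\qquad x+y+z=-\partial . \label{jacobi}
\end{equation}
The terms containing $w_{n-1}$ have dropped out, because they form a combination of the first two rows.

Let $d$ be the largest power of $x$ in $\phi_2,\dots,\phi_{n-3}$, and let $f_k$ be its coefficient in $\phi_k$. In the part of eq.~(\ref{jacobi}) of highest order in $x$ and $y$ we may set $x+y+z=0$. Suppose that $d\ge1$. Taking $(x,y,z)=(1,-1,0)$ and $j=2$ gives $f_i=(-1)^{d+1}f_2$ for all $2\le i\le n-3$. Thus $d$ is odd and all the $f_i$ equal $f_2\ne0$. The case $d=1$ contradicts the definition (\ref{wj}) of $w_{n-1}$. Taking $(x,y,z)=(1,1,-2)$ and $(i,j)=(2,3)$ gives $(2-2^d)f_2=0$, which excludes $d\ge3$.

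These $\phi_k$ are therefore independent of $x$. The point $(1,-1,0)$ now gives
\begin{equation}
\frac{\phi_k}{k}=\frac{\phi_i+\phi_j+\phi_k}{n+1}.
\end{equation}
The right side is symmetric, so $\phi_k=k\phi_2/2$ for $2\le k\le n-3$. The skew relation $\phi_3=-\phi_{n-3}$ forces all of these to vanish, and then $\phi_{n-2}=0$ as well. Every step was a linear combination of identities with rational coefficients, so the resulting $K_{k,n-k}$ are universal. The remaining bracket $[L\,{}_x\,w_{n-1}]$ follows from
\begin{equation}
nL_pw_{n-1}=\big((2p+1)W_{p-1}+W_{-1}L_p\big)w_{n-2},\qquad p\ge1 .
\end{equation}
This completes the induction. Hence the vacuum expectation value of any product of modes of $L$ and $W$ is a universal function of $c$ and $\gamma$.

\section{Consequences of Unitarity}

Following \cite{gg}, we trade $c$ and $\gamma$ for the roots of the cubic
\begin{equation}
\lambda^3+A\lambda^2=c+1+A,\qquad\text{where}\qquad
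\frac{5c+22}{64(c+2)}\,\gamma=\frac{c-8A-26}{c-3A-7}. \label{cubic}
\end{equation}
Equation (\ref{bulk}) gives $A=3a\cN+o(\cN)$. For large $Q$ we have $c+1+A>0$, so the cubic has exactly one positive root $N$, and this root is simple. It behaves as
\begin{equation}
N=\xi\cN+o(\cN),\qquad \xi^3+3a\xi^2=4,\qquad \xi>0 . \label{xi}
\end{equation}
In particular $N>2$. In terms of $\sigma=(c+1+A)/N^3>0$,
\begin{equation}
c=(N-1)\big(1+N(N+1)\sigma\big),\qquad
\gamma=\frac{64(c+2)}{5c+22}\,\frac{(N-3)\big(9+N(N+3)\sigma\big)}{(N-2)\big(4+N(N+2)\sigma\big)} . \label{param}
\end{equation}
When $N$ is an integer these are the constants of $\mathcal W_N$ \cite{gg}. So far, however, $N$ is only a real number.

We now prove that \emph{if $N>2$ and $\sigma>0$, unitarity requires $N$ to be an integer}. Perlmutter \cite{perlmutter} found this obstruction for the classical algebra, where $c\to\infty$ at fixed $N$. We need it at finite $c$, of order $N^3$.

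Adjoin to $V$ an auxiliary free boson, with $[J_n,J_p]=Nn\,\delta_{n+p,0}$, $J_0=0$ and $J_n^\dagger=J_{-n}$. The enlarged space still has a positive inner product. On it define the weight-preserving operator
\begin{equation}
\begin{split}
H={}&\rho W_0+\frac2N\sum_{n\ne0}J_{-n}L_n
+\frac1{N^2}\sum_{n,p>0}\big(J_{-n}J_{-p}J_{n+p}+J_{-n-p}J_nJ_p\big)\\
&+\eta\sum_{n>0}nJ_{-n}J_n ,
\end{split}\label{H}
\end{equation}
where
\begin{equation}
\eta=i\sqrt\sigma,\qquad \rho^2=\frac{(N-2)\big(4+N(N+2)\sigma\big)}{2N}>0 .
\end{equation}
The first line of eq.~(\ref{H}) is Hermitian, by eq.~(\ref{herm}). The second is $i$ times a non-negative operator. So $H$ has no eigenvalue with negative imaginary part.

For $\mathcal W_N$, with integer $N$ and generic $\eta$, the spectrum of $H$ is known. Up to normalization and a multiple of the weight, $H$ is the cubic Cartan generator of the affine Yangian of $\mathfrak{gl}_1$ \cite{sv,prochazka,gglp}. We use the following facts from those papers. Let $\epsilon_1\epsilon_2=-1$ and $\epsilon_1+\epsilon_2=\eta=-\epsilon_3$. The vacuum module has a basis labelled by plane partitions $\Lambda$, whose boxes have coordinates $n_1,n_2\ge0$ and $0\le n_3<N$. A box has content $\chi_\Box=\sum_i n_i\epsilon_i$, and $H$ acts on $\Lambda$ by $\sum_{\Box\in\Lambda}(N\eta+2\chi_\Box)$. The mode $J_{-1}$ adds a box and $J_1$ removes one. The product of the amplitudes for adding to $\Lambda$ a box of content $\chi$ and removing it again is $\eta^{-1}\,\mathrm{Res}_{u=\chi}\,\psi_\Lambda(u)$, where
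\begin{equation}
\psi_\Lambda(u)=\frac{u+N\eta}{u}\prod_{\Box\in\Lambda}\prod_{i=1}^3\frac{u-\chi_\Box+\epsilon_i}{u-\chi_\Box-\epsilon_i}.
\end{equation}

Apply this to a column of $s<N$ boxes along the third axis. Its eigenvalue is
\begin{equation}
E_s=\eta\,s\,(N-s+1).
\end{equation}
With $g(u)=(u-\epsilon_1)(u-\epsilon_2)=u^2-\eta u-1$, the product telescopes:
\begin{equation}
\psi(u)=\frac{(u+N\eta)(u-\eta)\,g(u+s\eta)}{\big(u+(s-1)\eta\big)(u+s\eta)\,g(u)},\qquad
\frac1\eta\,\mathrm{Res}_{u=-s\eta}\,\psi=-\frac{(s+1)(N-s)}{g(-s\eta)} . \label{res}
\end{equation}
A box added to the column has content $\epsilon_1$, $\epsilon_2$ or $-s\eta$, and $g$ vanishes on the first two. The columns are therefore generated by
\begin{equation}
u_0=|0\rangle,\qquad u_{s+1}=-g\Big(\tfrac12(H-E_s-N\eta)\Big)J_{-1}u_s , \label{rec}
\end{equation}
and eq.~(\ref{res}) says that $J_1u_{s+1}=(s+1)(N-s)u_s$.\footnote{As a check of conventions, eqs.~(\ref{H}) and (\ref{rec}) give $u_1=J_{-1}|0\rangle$ and $u_2=\big(\frac{N-1}{N}J_{-1}^2-(N-1)\eta J_{-2}-2L_{-2}\big)|0\rangle$. Using eq.~(\ref{param}), one finds directly that $Hu_2=2(N-1)\eta\,u_2$ and $J_1u_2=2(N-1)u_1$.} It follows that
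\begin{equation}
\langle0|\,J_1^s\,H^j\,|u_s\rangle=E_s^j\;s!\;N(N-1)\cdots(N-s+1),\qquad j\ge0 . \label{key}
\end{equation}

The recursion (\ref{rec}) makes sense in any algebra obeying eq.~(\ref{ope}). By Section 2, the left side of eq.~(\ref{key}) is a universal rational function of $N$ and $\eta$, since only even powers of $\rho$ occur. It is regular for $N>2$ and $\sigma>0$. It agrees with the right side for all large integers $N$ and generic $\eta$, so the two are identically equal. Thus eq.~(\ref{key}) holds in our theory, whether or not $N$ is an integer.

Choose an integer $s>N+1$, and let $D$ be the characteristic polynomial of $H$ on the states of weight $s$. Since $D(H)=0$ on these states, eq.~(\ref{key}) gives
\begin{equation}
D(E_s)\;N(N-1)\cdots(N-s+1)=0 . \label{zero}
\end{equation}
But $E_s$ has negative imaginary part, so $D(E_s)\ne0$. Hence $N$ is an integer.

It remains to vary $Q$. By (H2), and because $\xi$ is a simple root, $N(Q)-\xi\nu Q$ is a finite sum of terms proportional to $Q^p\log^jQ$ with $p<1$, plus a remainder that tends to zero. Therefore
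\begin{equation}
N(Q+1)-N(Q)\to\xi\nu .
\end{equation}
A limit of integers is an integer, so
\begin{equation}
m=\xi\nu\in\{1,2,3,\dots\}. \label{m}
\end{equation}
Substituting this in eq.~(\ref{xi}) proves eq.~(\ref{resA}).

\section{The Supermembrane}

Suppose now that the theory contains a supermembrane. By this we mean a half-BPS 2-brane whose only massless modes are those of \cite{bst}. Placed along $AdS_3\subset AdS_7$, it defines a superconformal surface defect, to which we apply (H1) and (H2). Write its tension as $t/((2\pi)^2\ell^3)$. By eq.~(\ref{nu}), its electric charge is the positive integer $\mu=t\nu$.

Take the defect orthogonal to the $z$ plane. Meneghelli and Tr\'epanier \cite{mt} showed that it gives a highest-weight module of the chiral algebra. The states of the module are defect operators with $E=S+2R$, at level $(E+S)/2$. The highest weight $h$ is fixed by the one-point function of the stress tensor multiplet. At leading order this is a classical supergravity quantity, linear in the tension, and it equals $-\cN$ for $t=1$ \cite{cfm,mt}. Thus
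\begin{equation}
h=-t\cN+o(\cN). \label{h}
\end{equation}

Let us count the low levels. The modes of the membrane are four scalars with $E=2$ along the sphere, fermions with $E=5/2$, and four scalars with $E=3$ along $AdS_7$ \cite{dgtz}. Their largest values of $S+2R$ are $2$, $3/2$ and $1$, respectively. Derivatives along the defect raise $E$ without changing $S$ or $R$. So exactly one single-particle membrane state has $E=S+2R$, and it lies at level one. Bulk states begin at level two, with $L$. For large $Q$ there is therefore at most one state at level one, and there are at most two at level two.

The Virasoro descendants at these levels are independent, since neither $h$ nor $16h^2+2h(c-5)+c$ vanishes. They therefore exhaust both levels. Gaberdiel and Gopakumar showed (\cite{gg}, Sections 3.1 and 3.2) that a module with this property has
\begin{equation}
h=\frac{(1+\lambda)\,c}{2(1+c-\lambda)},
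\end{equation}
where $\lambda$ is one of the three roots of eq.~(\ref{cubic}). Solving for $\lambda$ and using eq.~(\ref{h}),
\begin{equation}
\lambda=\frac{2h(c+1)-c}{c+2h}=-2t\cN+o(\cN).
\end{equation}
The terms of order $\cN^3$ in eq.~(\ref{cubic}) now give $-8t^3+12at^2=4$, or
\begin{equation}
a=\frac{2t+t^{-2}}{3}=1+\frac{(t-1)^2(2t+1)}{3t^2}. \label{at}
\end{equation}
This proves eq.~(\ref{resB}).\footnote{That the three roots correspond to three kinds of membrane is familiar in twisted M theory \cite{costello,go}. Here the correspondence is used to constrain parameters that are not known in advance.} The bound that the S-matrix bootstrap approaches numerically thus holds exactly under our assumptions. It is saturated precisely when the membrane has the tension found in \cite{schwarz}.

Now bring in the result of Section 3. Eliminating $a$ between eqs.~(\ref{xi}) and (\ref{at}), and dividing by $\xi+2t>0$, leaves $2t-\xi=\xi^2t^2$. In terms of the two integers this reads
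\begin{equation}
\nu^3\,(2\mu-m)=m^2\mu^2 .
\end{equation}
In particular $0<m<2\mu$. For a membrane of unit charge the only possibility is $m=1$, and then
\begin{equation}
\nu=t=a=1 .
\end{equation}
We have obtained eq.~(\ref{main}) without using a 5-brane of small charge or the quantization of the Chern--Simons term.

\section{Theories Without Branes}

We now drop the membrane. In its place we use the $\Omega$-background on the $\mathbb R^4$ transverse to the $z$ plane \cite{yagi,bbg}. Let $b^2$ be the ratio of its two rotation parameters. At $b=1$ the theory is undeformed, and the cohomology of the supercharge is $V$ \cite{bbg}. Moving away from $b=1$ turns on background fields for the stress tensor multiplet. We need this only as a formal power series, and we assume the following.
\begin{itemize}
\item[(H3)] The $\Omega$-background deforms the rotation-invariant subalgebra $V^0\subset V$ to a vertex algebra on $V^0[[b-1]]$, preserving the weight and the parity. The rule (H2) holds at each order in $b-1$.
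\end{itemize}
Here $V^0$ consists of the states with no angular momentum in either transverse plane. It contains $L$ and $W$.

The first sentence of (H3) describes the usual behavior of this background. The states of $V^0$ are bosons, so perturbing the supercharge cannot pair them up. The weight is the twisted spin $S+R$, which is conserved. Finally, $e^{i\pi R}$ reverses both rotation parameters, and a twisted rotation that reverses the orientations of both planes restores them. The product of the two is a symmetry, and it acts on $W^{(s)}$ as $(-1)^s$.

The Virasoro Gram matrices are invertible at $b=1$, so the decomposition into primaries persists. Equation (\ref{ope}) then holds with power series $c(b)$ and $\gamma(b)$. The central charge is the equivariant integral of the anomaly polynomial \cite{abt,bbg}. Its leading term comes from the two-derivative Chern--Simons coupling and is
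\begin{equation}
c(b)=f(b)\,\cN^3+o(\cN^3),\qquad f(b)=(b+b^{-1})^2 . \label{cb}
\end{equation}
Here and below, estimates apply to each coefficient of the series in $b-1$.

The simple root $N$ of eq.~(\ref{cubic}) extends to a power series $N(b)$, and so do $\eta$ and $\rho$. We claim that \emph{$N(b)$ is constant}. The derivation of eq.~(\ref{zero}) was purely algebraic, so it holds over $\mathbb C[[b-1]]$. The series $D(E_s)$ has a nonzero constant term, by unitarity at $b=1$. The ring has no zero divisors, so one of the factors $N(b)-j$ must vanish identically. This proves the claim. Unitarity of the deformed theory was not needed.

Since $N(b)=\xi\cN+o(\cN)$, eqs.~(\ref{cubic}) and (\ref{cb}) determine $\gamma(b)$. We have $A=(c+1-N^3)/(N^2-1)$ and $\gamma=64/5-64A/c+O(\cN^{-3})$, so
\begin{equation}
\gamma(b)=\frac{64}{5}-\frac{64}{\cN^2}\left(\frac1{\xi^2}-\frac{\xi}{f(b)}\right)+o(\cN^{-2}).
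\end{equation}
In the bulk, the term of order $\cN^{-2}$ comes from tree diagrams with one insertion of the eight-derivative action. Supergravity loops begin at order $\cN^{-3}$. By \cite{sethi}, the insertion is $a$ times a fixed functional of the fields. Therefore
\begin{equation}
\frac1{\xi^2}-\frac{\xi}{f(b)}=a\,F(b), \label{F}
\end{equation}
where $F$ is the same for every quantum completion of 11D supergravity.

The series $1$ and $1/f(b)$ are linearly independent, since $f=4+4(b-1)^2+\cdots$. Hence $F$ determines the ratio of their coefficients in eq.~(\ref{F}), which is $-\xi^3$. All theories obeying (H1)--(H3) thus have the same $\xi$, and by eq.~(\ref{xi}) they have the same $a$. This proves that $a$ is unique.

To identify the value we use one example, standard M theory, with its dual $(2,0)$ theories of type $A$. It has $a=1$, and hence $\xi=1$. Equation (\ref{m}) then shows that in general
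\begin{equation}
a=1,\qquad \frac{2\pi T_5}{T_2^2}=m^3 ,
\end{equation}
which is eq.~(\ref{resC}). Every Chern--Simons level that is not a perfect cube is excluded.

The integer $m$ cannot be removed using (H1)--(H3) alone. The vacua of standard M theory whose flux is divisible by $m$ satisfy all three, with $\nu=m$. However, eq.~(\ref{at}) now forces $t=1$. Any supermembrane therefore has charge $m$ and the standard tension $1/((2\pi)^2\ell^3)$.

\section{The IIB and IIA Relations}

The other relations of \cite{schwarz} follow by wrapping branes. Compactify on a torus of area $A_M$, and write the shortest length in the primitive homology class $q$ as $L_q=(A_M\Delta_q)^{1/2}$. All quantities are measured in the 11D metric.

A membrane wrapped on the torus has mass $A_MT_2$, and we define $L_B$ by setting this equal to $2\pi/L_B$. The strings have tensions $\Delta_q^{1/2}T_1$, where $T_1=A_M^{1/2}T_2$. The 3-brane has tension $T_3=A_MT_5$. The Kaluza--Klein monopoles are 5-branes, with the supergravity tensions $T_{5q}=A_ML_q/2\kappa^2$. Equation (\ref{nu}) gives
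\begin{equation}
T_3=\frac{\nu^3}{2\pi}\,T_1^2,\qquad
T_{5q}=\frac{\nu^3}{(2\pi)^2}\,\Delta_q^{1/2}T_1^3,\qquad
L_BT_3=\nu^3T_2,\qquad L_BT_{5q}=L_qT_5 .
\end{equation}
For $\nu=1$ the first two are the IIB relations of \cite{schwarz}. The last two say that the 2-brane and the 4-branes have the tensions of 3-branes and 5-branes wrapped once on a circle of length $L_B$. Those matching conditions were the input of \cite{schwarz}, and here they are consequences.

Similarly, on a circle of length $L$ the string and the 4-brane have tensions $T_1^{(A)}=LT_2$ and $T_4^{(A)}=LT_5$. For $\nu=1$ they obey the IIA relation $T_4^{(A)}=T_1^{(A)}T_2/2\pi$.

\section{Conclusion}

Eleven-dimensional supergravity leaves open the unit of flux and, through eight derivatives, one coupling. We have shown that unitarity in $AdS_7\times S^4$ ties them together through an integer. A supermembrane of unit charge then fixes both, and with them the tension relations of \cite{schwarz}. Without any brane, the $\Omega$-background fixes the coupling, and it fixes the unit of flux up to an integer multiple.

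We have not proved the holographic rules (H1)--(H3), or M/IIB duality itself, and we have not constrained couplings beyond eight derivatives. It would be interesting to compute the function $F(b)$ of eq.~(\ref{F}) directly from the action of \cite{sethi}. Our argument requires $F=1-(b+b^{-1})^{-2}$. Confirming this to order $(b-1)^2$ would remove the only use we have made of standard M theory as an example.

\begin{thebibliography}{99}

\bibitem{schwarz} J.~H. Schwarz, ``The power of M theory,'' hep-th/9510086.

\bibitem{sethi} S. Sethi, ``Rigidity and the M-theory effective action through eight derivatives,'' arXiv:2612.34124.

\bibitem{gmpv} A. Guerrieri, H. Murali, J. Penedones and P. Vieira, ``Where is M-theory in the space of scattering amplitudes?,'' arXiv:2212.00151.

\bibitem{dlm} M.~J. Duff, J.~T. Liu and R. Minasian, ``Eleven dimensional origin of string/string duality: a one loop test,'' hep-th/9506126.

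\bibitem{dealwis} S.~P. de Alwis, ``A note on brane tension and M-theory,'' hep-th/9607011.

\bibitem{witten} E. Witten, ``On flux quantization in M-theory and the effective action,'' hep-th/9609122.

\bibitem{ggv} M.~B. Green, M. Gutperle and P. Vanhove, ``One loop in eleven dimensions,'' hep-th/9706175.

\bibitem{fhmm} D. Freed, J.~A. Harvey, R. Minasian and G. Moore, ``Gravitational anomaly cancellation for M-theory fivebranes,'' hep-th/9803205.

\bibitem{cpy} S.~M. Chester, S.~S. Pufu and X. Yin, ``The M-theory S-matrix from ABJM: beyond 11D supergravity,'' arXiv:1804.00949.

\bibitem{cp} S.~M. Chester and E. Perlmutter, ``M-theory reconstruction from (2,0) CFT and the chiral algebra conjecture,'' arXiv:1805.00892.

\bibitem{cdy} C. C\'ordova, T.~T. Dumitrescu and X. Yin, ``Higher derivative terms, toroidal compactification, and Weyl anomalies in six-dimensional (2,0) theories,'' arXiv:1505.03850.

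\bibitem{agh} E. Armanini, A. Guerrieri and K. H\"aring, ``Tracking string theory across dimensions,'' arXiv:2612.37743.

\bibitem{maldacena} J. Maldacena, ``The large $N$ limit of superconformal field theories and supergravity,'' hep-th/9711200.

\bibitem{brvr} C. Beem, L. Rastelli and B.~C. van Rees, ``W symmetry in six dimensions,'' arXiv:1404.1079.

\bibitem{cfm} R. Corrado, B. Florea and R. McNees, ``Correlation functions of operators and Wilson surfaces in the $d=6$, $(0,2)$ theory in the large $N$ limit,'' hep-th/9902153.

\bibitem{gg} M.~R. Gaberdiel and R. Gopakumar, ``Triality in minimal model holography,'' arXiv:1205.2472.

\bibitem{linshaw} A.~R. Linshaw, ``Universal two-parameter $\mathcal W_\infty$-algebra and vertex algebras of type $\mathcal W(2,3,\dots,N)$,'' arXiv:1710.02275.

\bibitem{perlmutter} E. Perlmutter, ``Bounding the space of holographic CFTs with chaos,'' arXiv:1602.08272, Section 5.3.

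\bibitem{sv} O. Schiffmann and E. Vasserot, ``Cherednik algebras, W-algebras and the equivariant cohomology of the moduli space of instantons on $\mathbb A^2$,'' arXiv:1202.2756.

\bibitem{prochazka} T. Proch\'azka, ``W-symmetry, topological vertex and affine Yangian,'' arXiv:1512.07475.

\bibitem{gglp} M.~R. Gaberdiel, R. Gopakumar, W. Li and C. Peng, ``Higher spins and Yangian symmetries,'' arXiv:1702.05100.

\bibitem{bst} E. Bergshoeff, E. Sezgin and P.~K. Townsend, ``Supermembranes and eleven-dimensional supergravity,'' Phys. Lett. {\bf B189} (1987) 75.

\bibitem{mt} C. Meneghelli and M. Tr\'epanier, ``Bootstrapping string dynamics in the 6d $\mathcal N=(2,0)$ theories,'' arXiv:2212.05020.

\bibitem{dgtz} N. Drukker, S. Giombi, A.~A. Tseytlin and X. Zhou, ``Defect CFT in the 6d (2,0) theory from M2 brane dynamics in $AdS_7\times S^4$,'' arXiv:2004.04562.

\bibitem{costello} K. Costello, ``M-theory in the Omega-background and 5-dimensional non-commutative gauge theory,'' arXiv:1610.04144.

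\bibitem{go} D. Gaiotto and J. Oh, ``Aspects of $\Omega$-deformed M-theory,'' arXiv:1907.06495.

\bibitem{yagi} J. Yagi, ``Compactification on the $\Omega$-background and the AGT correspondence,'' arXiv:1205.6820.

\bibitem{bbg} N. Bobev, P. Bomans and F.~F. Gautason, ``Comments on chiral algebras and $\Omega$-deformations,'' arXiv:2010.02267.

\bibitem{abt} L.~F. Alday, F. Benini and Y. Tachikawa, ``Liouville/Toda central charges from M5-branes,'' arXiv:0909.4776.

\end{thebibliography}

\end{document}
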